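\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thmm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\ol}{\overline}
\nc{\la}{\lambda}
\nc{\lach}{{\check\lambda}}
\nc{\alch}{{\check\alpha}}
\nc{\rhoc}{\check\rho}
\nc{\Fq}{{\mathbb F}_q}
\nc{\Fqb}{\ol{\mathbb F}_q}
\nc{\Ql}{\ol{\mathbb Q}_\ell}
\nc{\Gm}{{\mathbb G}_m}
\nc{\Ga}{{\mathbb G}_a}
\nc{\Aone}{{\mathbb A}^1}
\nc{\A}{{\mathcal A}}
\nc{\C}{{\mathcal C}}
\nc{\D}{{\mathcal D}}
\nc{\E}{{\mathcal E}}
\nc{\F}{{\mathcal F}}
\nc{\J}{{\mathcal J}_\psi}
\nc{\LL}{{\mathcal L}}
\nc{\M}{{\mathcal M}}
\nc{\Mb}{\ol{\mathcal M}}
\nc{\T}{{\mathcal T}}
\nc{\V}{{\mathcal V}}
\nc{\W}{{\mathcal W}}
\nc{\Oh}{\hat{\mathcal O}}
\nc{\K}{\hat{\mathcal K}}
\nc{\Gr}{\on{Gr}}
\nc{\Grb}{\ol{\on{Gr}}{}}
\nc{\Bun}{\on{Bun}}
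\nc{\Hom}{\on{Hom}}
\nc{\Res}{\on{Res}}
\nc{\ev}{\on{ev}}
\nc{\Tad}{T_{\on{ad}}}
\nc{\Psib}{\ol{\Psi}{}}
\nc{\xl}{\ol{x}}
\nc{\hl}{h^{\leftarrow}}
\nc{\hr}{h^{\rightarrow}}
\nc{\GL}{{}^L G}

\title[Whittaker sheaves and functions of weight one]{Whittaker sheaves
and functions of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\section*{Introduction}

The unramified Whittaker module of a reductive group over $\Fq((t))$ has
a basis in which each function is supported on one double coset. Frenkel,
Gaitsgory and Vilonen \cite{FGV} discovered that the same is true of
sheaves. The irreducible Whittaker sheaves on Drinfeld's compactification
of $\Bun_N$ are {\em clean}, that is, extended by zero from one stratum,
and they generate a semi-simple category. In this paper we give a short
proof of their theorem, for any curve, any number of marked points and any
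positive characteristic.

The proof rests on one observation. Let $\Gm$ act on the affine
Grassmannian through the half sum of the positive coroots. The Whittaker
character then becomes a function of weight one on a semi-infinite orbit.
The preimage of that orbit in a Bott--Samelson resolution is paved by
vector spaces with positive weights, and {\em on such a space a function
of weight one is linear}. It follows that twisting by the character
cannot create cohomology in a new degree.

Consequently, a Hecke transform of the basic Whittaker sheaf has a
perverse restriction to every stratum. By the decomposition theorem, each
irreducible Whittaker sheaf is a summand of such a transform. Its
restriction to a boundary stratum is therefore perverse. It also lies in
negative perverse degrees, so it is zero.

The argument does not use the geometric Satake equivalence, the affineness
of the embeddings of the strata, or any category of
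Whittaker--equivariant sheaves. In a last section, which the main theorem
does not need, we recover the geometric Casselman--Shalika formula as
well. Precise statements and a comparison with earlier proofs are given in
Sect.~\ref{intr}.

\section{Background and overview} \label{intr}

\ssec{The Whittaker category}

\sssec{} Let $X$ be a smooth projective connected curve over $\Fqb$ with
canonical bundle $\Omega$, and let $G\supset B=TN$ be a connected
reductive group with a Borel subgroup. (Further notation is collected in
Sect.~\ref{notation}.) Fix a $T$--bundle $\F_T$ on $X$ and isomorphisms
$\varpi_i:\LL^{\alch_i}_{\F_T}\simeq\Omega$, one for each simple root
$\alch_i$. Fix also distinct points $\xl=\{x_1,\dots,x_m\}$, $m\geq 1$.

The letters $\la,\mu,\nu,\eta$ denote $m$--tuples of coweights, which we
regard as coweights of $G^m$. Thus $\nu\cdot\xl=\sum_j\nu_j\cdot x_j$ and
$\langle\nu,2\rhoc\rangle=\sum_j\langle\nu_j,2\rhoc\rangle$.

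\sssec{} Let $\Mb_\nu$ be the stack of pairs $(\F_G,\kappa)$, where $\F_G$
is a $G$--bundle and $\kappa$ is a system of non-zero maps
$$\kappa^{\lach}:\LL^{\lach}_{\F_T}\to
\V^{\lach}_{\F_G}\Bigl(\sum_j\langle\nu_j,\lach\rangle\cdot x_j\Bigr),$$
indexed by the dominant weights, which satisfy the Pl\"ucker relations
$\kappa^{\lach+\check\mu}=\kappa^{\lach}\otimes\kappa^{\check\mu}$. For
$\mu\leq\nu$ the stack $\Mb_\mu$ is closed in $\Mb_\nu$. We write
$\Mb_\infty$ for the union of all the $\Mb_\nu$.

Let $\M_\nu\subset\Mb_\nu$ be the open substack on which all the
$\kappa^{\lach}$ are bundle maps, and let $j_\nu:\M_\nu\to\Mb_\infty$ be
its embedding. The stack $\M_\nu$ classifies $B$--bundles whose
$T$--bundle is identified with $\F_T(-\nu\cdot\xl)$. In \cite{FGV},
$\M_\nu$ and $\Mb_\infty$ are called ${}_{\xl,\ol\nu}\Bun_N^{\F_T}$ and
${}_{\xl,\infty}\ol{\Bun}{}_N^{\F_T}$.

\sssec{} For each $i$, a point of $\M_\nu$ has an extension class in
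$H^1(X,\LL^{\alch_i}_{\F_T(-\nu\cdot\xl)})$. When $\nu$ is dominant,
$\varpi_i$ maps this group to $H^1(X,\Omega)=\Fqb$, and the sum over $i$
is a function $\ev_\nu:\M_\nu\to\Aone$. Let $\J$ be the Artin--Schreier
sheaf, let $d_\nu=\dim\M_\nu$, and put
$$\Psi^\nu=\ev_\nu^*\J[d_\nu],\qquad \Psi^\nu_!=j_{\nu!}\Psi^\nu,\qquad
\Psib^\nu=j_{\nu!*}\Psi^\nu,\qquad \Psi^\nu_*=j_{\nu*}\Psi^\nu.$$
The {\em Whittaker category} $\W$ consists of the perverse sheaves on
$\Mb_\infty$ that are successive extensions of the $\Psib^\nu$. Our aim is
to prove the main theorem of \cite{FGV} (Theorem 3 there).

\begin{thmm} \label{main}
{\em (1)} The category $\W$ is semi-simple.

{\em (2)} For every dominant $\la$, the canonical maps
$\Psi^\la_!\to\Psib^\la\to\Psi^\la_*$ are isomorphisms.
\end{thmm}

\ssec{The local statements}

\sssec{} Let $\Oh$ be the product of the completed local rings at the
points $x_j$, let $\K$ be the product of their fraction fields, and let
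$t$ be a system of uniformizers. Then $\Gr=G(\K)/G(\Oh)$ is the affine
Grassmannian of $G^m$. So in statements about $\Gr$ alone there is no loss
in taking $m=1$.

For dominant $\la$, let $\Gr^\la$ be the $G(\Oh)$--orbit of $t^\la$, and
let $\A_\la$ be the intersection cohomology sheaf of its closure
$\Grb^\la$. Let $S^\nu$ be the $N(\K)$--orbit of $t^\nu$, and put
$$S^{\nu,\la}=S^\nu\cap\Grb^\la,$$
with its reduced structure.

Let $\rho:\Gm\to\Tad$ be the cocharacter with
$\langle\rho,\alch_i\rangle=1$ for all $i$. Conjugation by $\rho$ defines
an action of $\Gm$ on $\Gr$. We say that a function $f$ has {\em weight
one} if $f(c\cdot z)=c\,f(z)$ for $c\in\Gm$.

\begin{thmm} \label{local}
Let $f$ be a regular function of weight one on $S^{\nu,\la}$. Then
$$H^k_c(S^{\nu,\la},\A_\la\otimes f^*\J)=0\qquad\text{for }
k\neq\langle\nu,2\rhoc\rangle.$$
\end{thmm}

\sssec{} \label{chi} Let $u_i:N\to\Ga$ be the simple root coordinates.
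Given generators $\omega_i$ of $\Omega\otimes\Oh$, define a character of
$N(\K)$ by $\chi(n)=\sum_i\Res(u_i(n)\omega_i)$, where $\Res$ is the sum
of the residues at the $x_j$. If $\mu+\nu$ is dominant, the formula
$$\chi^\nu_\mu(n\,t^\nu)=\chi(t^\mu n\,t^{-\mu})$$
defines a function on $S^\nu$. It has weight one, since each $u_i$ does.
By Theorem~\ref{local}, only one of the corresponding cohomology groups
can be non-zero, namely
$$H^\la_{\mu,\nu}:=H_c^{\langle\nu,2\rhoc\rangle}
\bigl(S^{\nu,\la},\A_\la\otimes(\chi^\nu_\mu)^*\J\bigr).$$

To prove Theorem~\ref{main} we need not know what this group is. We
compute it afterwards, which completes the proof of Theorems 4 and 1 of
\cite{FGV}:

\begin{thmm} \label{cs}
Let $\la$ and $\mu+\nu$ be dominant.

{\em (1)} The Hecke transform $\Psib^0\star\A_\la$ is isomorphic to
$\Psib^\la$.

{\em (2)} If $\mu$ is not dominant, then $H^\la_{\mu,\nu}=0$. If it is,
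there is a canonical isomorphism
$H^\la_{\mu,\nu}\simeq\Hom_{\GL}(V^\la\otimes V^\mu,V^{\mu+\nu})$.
\end{thmm}

\ssec{Earlier work}

\sssec{} The proof in \cite{FGV} runs in the opposite direction. It starts
from Theorem~\ref{cs}(1), which depends on a result of Braverman and
Gaitsgory \cite{BG} about the components of $S^{\nu,\la}$. The geometric
Satake equivalence then gives semi-simplicity. Cleanness follows once one
knows that the $j_\nu$ are affine and has classified the equivariant
sheaves on all the strata. The vanishing of the twisted cohomology comes
last. None of these steps enters our proof of Theorem~\ref{main}.

We do keep two ideas of \cite{FGV}: the use of the residue theorem at an
auxiliary point (Sect.~6.2 there), which we need only for $\la=0$, and the
description of the stalks of a Hecke transform (Sects.~7.2 and 8.2 there).
Both are proved below in the form required.

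\sssec{} Ng\^o \cite{Ngo} and Ng\^o--Polo \cite{NP} computed the twisted
cohomology for $\mu=0$ by local methods; see \cite{ILZ} for mixed
characteristic. Their work is the closest to Theorem~\ref{local}, and the
idea of treating $\A_\la$ as a summand of a direct image from a resolution
is already there. They reduce to minuscule and quasi-minuscule coweights
and then calculate explicitly. The weight argument replaces both the
reduction and the calculations.

The cells that we use were studied by Gaussent and Littelmann \cite{GL}.
The homogeneity of $\chi$ under $\rho$ is well known; it underlies the
Kirillov model of \cite[Appendix A]{GaL}. We have not found the two
combined as they are here.

\sssec{} There is also an Iwahori--Whittaker model of $\W$
\cite{ABBGM,BGMRR}, with recent Betti and motivic versions
\cite{Sa,Ta,CHS}. In that model, semi-simplicity follows quickly from the
parity vanishing of stalks \cite[Sect.~3.2]{BGMRR}. To get from there to
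Theorem~\ref{main} one invokes two comparison theorems for DG categories.
Raskin's \cite{Ra} passes to $N(\K)$--equivariant sheaves on $\Gr$, and
Gaitsgory's \cite{Ga} passes from these to $\Mb_\infty$ by way of the Ran
space. The present proof needs no second model.

\ssec{Contents}

In Sect.~\ref{compact} we show that $\Psi^0$ is clean.
Theorem~\ref{local} is proved in Sect.~\ref{orbits}. In Sect.~\ref{hecke}
we apply it to the Hecke functors, and in Sect.~\ref{proofs} we deduce
Theorem~\ref{main}. Sect.~\ref{formula} contains the proof of
Theorem~\ref{cs}.

\ssec{Notation and conventions} \label{notation}

\sssec{} As in \cite{FGV}, weights carry a check and coweights do not. So
the $\alpha_i$ are the simple coroots, and $2\rhoc$ is the sum of the
positive roots. We put $\la^*=-w_0(\la)$. The Weyl modules of $G$ are
$\V^{\lach}$, and the irreducible representations of the dual group $\GL$
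are $V^\la$. The line bundle attached to $\F_T$ and $\lach$ is
$\LL^{\lach}_{\F_T}$. The simple root subgroups $e_i:\Ga\to N$ are
normalized by $u_i\circ e_i=\on{id}$. The formal disc and punctured disc
at $y\in X$ are $\D_y$ and $\D_y^\times$. The assumption of \cite{FGV}
that $[G,G]$ is simply-connected will not be needed.

We work with $\Ql$--sheaves (see \cite{LO} for stacks), derive all
functors, and ignore Tate twists. Degrees are ordinary ones unless called
perverse. Recall that $\J$ is a non-trivial local system of rank one on
$\Aone$, that its pull-back under addition is $\J\boxtimes\J$, and that
$H^\bullet_c(\Aone,\J)=0$. A {\em chart} of a stack is a smooth map to it
from an affine scheme.

\sssec{} \label{quoted} Apart from the basic geometry of $\Gr$, the proof
of Theorem~\ref{main} quotes three results.

\smallskip

\noindent{\bf (D)} \cite[5.1.14, 5.3.2, 5.3.8, 5.4.5]{BBD}. Let $\pi:Y\to
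Y'$ be a proper map of schemes of finite type over $\Fqb$. Let $\T$ be the
intermediate extension to $Y$ of a (shifted) local system with finite
monodromy on a smooth locally closed subscheme. Then $\pi_*\T$ is a direct
sum of shifted irreducible perverse sheaves. In particular, if the
restriction of $\pi_*\T$ to an open subset is perverse, then the
intermediate extension of that restriction is a direct summand of
$\pi_*\T$.

\smallskip

\noindent{\bf (BB)} \cite{BB1,BB2}. Let $\Gm$ act on a smooth projective
variety with finitely many fixed points. The attracting set of each fixed
point is equivariantly isomorphic to a vector space with positive weights.
These cells can be ordered so that the union of any initial segment is
closed.

\smallskip

\noindent{\bf (MV)} \cite[Theorems 3.2 and 3.5]{MV}; see
\cite[Sect.~5.3]{Zhu} for an arbitrary ground field. One has $\dim
S^{\nu,\la}\leq\langle\la+\nu,\rhoc\rangle$, and
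$H^k_c(S^{\nu,\la},\A_\la)=0$ for $k\neq\langle\nu,2\rhoc\rangle$.

\smallskip

The vanishing in (MV) is re-derived in \cite{FGV} as a corollary, but its
usual proof involves no Whittaker sheaves, and precedes the Satake
equivalence. For $k>\langle\nu,2\rhoc\rangle$ it follows from the
dimension bound. For $k<\langle\nu,2\rhoc\rangle$ one applies the same
bound to the opposite orbit $w_0S^{w_0(\nu)}$, whose $H_c^{-k}$ is the
dual space by Braden's theorem \cite{Br}.

\section{Drinfeld's compactification} \label{compact}

\ssec{The strata}

\sssec{} \label{defect} Let $(\F_G,\kappa)$ be an $\Fqb$--point of
$\Mb_\infty$, and view $\kappa^{\lach}$ as a meromorphic map to
$\V^{\lach}_{\F_G}$. By the Pl\"ucker relations, its order at $y\in X$ is
additive in $\lach$. So this order equals $\langle\theta_y,\lach\rangle$
for a coweight $\theta_y$ of $G$. We call $D=\sum_y\theta_y\cdot y$ the
{\em defect}. The saturations of the $\kappa^{\lach}$ define a reduction
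of $\F_G$ to $B$ with $T$--bundle $\F_T(D)$. The point lies in $\M_\nu$
exactly when $D=-\nu\cdot\xl$.

\sssec{\bf Lemma.} \label{acyclic}
{\em The stack $\M_\nu$ is smooth, it has the cohomology of a point, and
$d_\nu=d_0+\langle\nu,2\rhoc\rangle$.}

\sssec{Proof.} The stack classifies torsors for the twist of $N$ by
$\F_T(-\nu\cdot\xl)$. This group scheme is an iterated central extension
of the line bundles $\LL=\LL^{\alch}_{\F_T(-\nu\cdot\xl)}$, $\alch>0$.
Since $H^2(X,\LL)=0$, the stack $\M_\nu$ is an iterated torsor for the
group stacks $H^1(X,\LL)/H^0(X,\LL)$. These are smooth and have the
cohomology of a point, and Riemann--Roch gives their dimensions. \qed

\ssec{Evaluation by residues}

\sssec{} Let $N^{\F_T}$ be the twist of $N$ by $\F_T$. For a section $n$
of $N^{\F_T}$ over $\D_y^\times$, put
$$\chi_y(n)=\sum_i\Res_y\varpi_i(u_i(n)).$$
This is a homomorphism to $\Ga$.

Consider a family $(\F_G,\kappa)$ over an affine base. A {\em splitting}
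of it over a part of $X$ is an isomorphism onto it from the pair induced
from $\F_T$. Where $\kappa$ has no zeros or poles, the splittings form an
$N^{\F_T}$--torsor. So they exist over any affine open subset, disc or
punctured disc on which this is the case.

Suppose that the family lies in $\M_\nu$, with $\nu$ dominant. Choose a
finite set $\Sigma\supset\xl$, a splitting $\sigma$ over $X-\Sigma$, and
for each $y\in\Sigma$ a reduction of the $B$--bundle to $T$ over $\D_y$.
Over $\D_y^\times$ this reduction is a splitting, which we write as
$\sigma\cdot n_y$. The $u_i(n_y)$ form a \v{C}ech cocycle for the $i$--th
extension class. Hence
\begin{equation} \label{cech}
\ev_\nu=\sum_{y\in\Sigma}\chi_y(n_y).
\end{equation}
(The opposite sign convention for $H^1(X,\Omega)=\Fqb$ would only replace
$\psi$ by $\psi^{-1}$.)

\ssec{The basic sheaf}

\sssec{\bf Proposition.} \label{basic}
{\em The maps $\Psi^0_!\to\Psib^0\to\Psi^0_*$ are isomorphisms.}

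\sssec{Proof.} It suffices to show that $\Psi^0_*$ has zero stalk at each
$\Fqb$--point $z$ of $\Mb_0-\M_0$. Let $D$ be the defect of $z$, and take
$v\in X$ with $\theta_v\neq0$. The coweight $\theta_v$ is non-negative on
the dominant weights, so it is a non-negative rational combination of
simple coroots. Hence $\langle\theta_v,\alch_i\rangle>0$ for some $i$.

Pick $y$ outside the support of $D$. Since $X-y$ is affine, there is a
section $\gamma$ of $\Omega(\langle D,\alch_i\rangle)$ over $X-y$ which,
as a differential form, has a simple pole with residue $-1$ at $v$ and no
other pole on $X-y$. By the residue theorem, $\Res_y\gamma=1$. Reduce the
$B$--bundle of $z$ to $T$ over $X-y$. Then the $e_i(a\gamma)$,
$a\in\Aone$, are automorphisms of $z$ over $X-y$.

Choose a chart $g:U\to\Mb_0$ with a point $s$ over $z$, small enough that
$\kappa$ has no zero on $\{y\}\times U$. Choose a splitting of this family
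over $\D_y$. At $s$ it turns $e_i(a\gamma)$ into a section $n(a)$ of
$N^{\F_T}$ over $\D_y^\times$, with $\chi_y(n(a))=a$. Through the same
splitting, $n(a)$ acts on the whole family over $\D_y^\times$. Use it to
reglue the restrictions of the family to $X-y$ and to $\D_y$ (see
\cite{BL}). We obtain a map $h:U\times\Aone\to\Mb_0$ with the following
properties, in which $U^\circ=g^{-1}(\M_0)$:

\begin{itemize}
\item $h$ equals $g$ on $U\times\{0\}$.
\item $h$ is isomorphic to the constant map $z$ on $\{s\}\times\Aone$,
because there the regluing automorphism extends over $X-y$.
\item $h^{-1}(\M_0)=U^\circ\times\Aone$, because regluing does not change
the defect. On this set $\ev_0\circ h=\ev_0\circ g+a$, by \eqref{cech}.
\end{itemize}

Let $j:U^\circ\times\Aone\to U\times\Aone$ be the inclusion. By the third
property, base change along $h$ gives a map
$$h^*\Psi^0_*\longrightarrow j_*(g^*\Psi^0\boxtimes\J)\simeq
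g^*\Psi^0_*\boxtimes\J.$$
On $U\times\{0\}$ it is the base change map for the smooth morphism $g$,
so it is an isomorphism there. Now restrict it to $\{s\}\times\Aone$, and
let $E$ be a cohomology group of the stalk of $\Psi^0_*$ at $z$. We get a
map of local systems $E\otimes\Ql\to E\otimes\J$ which is bijective at
$a=0$. Since $\J$ has no non-zero global section, $E=0$. \qed

\section{Proof of Theorem~\ref{local}} \label{orbits}

\ssec{The cells}

\sssec{} We recall the Bott--Samelson resolution of $\Grb^\la$ (see
\cite[Sect.~8]{PR}). Let $I\subset G(\Oh)$ be the Iwahori subgroup defined
by $B$. Let $w$ be the shortest element of the extended affine Weyl group
that represents the dense $I$--orbit in $\Gr^\la$. Choose a reduced
expression $w=s_1\cdots s_r\tau$ with $\tau$ of length zero, and let
$P_j=I\cup Is_jI$. Then
$$Y=P_1\overset{I}\times\cdots\overset{I}\times P_r/I$$
is a tower of ${\mathbb P}^1$--bundles, and
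$\pi[p_1,\dots,p_r]=p_1\cdots p_r\tau\, G(\Oh)$ defines a birational map
$\pi:Y\to\Grb^\la$. By (D), the sheaf $\A_\la$ is a direct summand of
$\pi_*\Ql[r]$.

The torus $\Tad$ acts on $Y$ by conjugation, and $\pi$ is equivariant. The
fixed points of $\rho(\Gm)$ are the $2^r$ points $[w_1,\dots,w_r]$ with
$w_j\in\{1,s_j\}$. This follows by induction on $r$: on the line over
$[w_1,\dots,w_{r-1}]$ the torus acts through a root, and no root is
orthogonal to $\rho$.

\sssec{} The orbit $S^\nu$ consists of the points $z$ with
$\lim_{c\to0}c\cdot z=t^\nu$. So $Y^\nu:=\pi^{-1}(S^{\nu,\la})$ is the
union of the attracting sets of the fixed points over $t^\nu$. By (BB), it
is paved by vector spaces with positive weights.

On each of these cells, $f\circ\pi$ is a polynomial of weight one. A
monomial of degree $d$ has weight at least $d$, and a constant has weight
zero. Therefore {\em $f\circ\pi$ is linear on each cell}.

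\ssec{Scaling the function}

\sssec{} Let $Q$ be a variety over $S^{\nu,\la}$, and keep the name $f$
for the pull-back of $f$ to $Q$. Let $a:Q\times\Aone\to\Aone$ be the
projection. For a complex $\T$ on $Q$, consider the sheaf
$$\E^k(Q,\T)=R^ka_!\bigl((\T\boxtimes\Ql)\otimes(af)^*\J\bigr)$$
on $\Aone$. Its stalk at $0$ is $H^k_c(Q,\T)$, and its stalk at $1$ is
$H^k_c(Q,\T\otimes f^*\J)$.

Let $Q$ be a cell of dimension $l$. Since $f$ is linear on it,
$\E^k(Q,\Ql)=0$ for $k\neq2l$. The sheaf $\E^{2l}(Q,\Ql)$ is the constant
sheaf $\Ql$ if $f|_Q=0$, and it is the skyscraper $\delta_0$ otherwise.

Only even degrees occur, so the long exact sequences of the paving break
into short ones. Thus every $\E^k(Y^\nu,\Ql)$ is a successive extension of
copies of $\Ql$ and $\delta_0$.

\sssec{} Now let $k\neq\langle\nu,2\rhoc\rangle$ and
$\E=\E^k(S^{\nu,\la},\A_\la)$. This is a direct summand of
$\E^{k+r}(Y^\nu,\Ql)$, so it is a local system on $\Aone-\{0\}$. By (MV),
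its stalk at $0$ vanishes. Hence $\E$ has no non-zero global section.

It follows that $\E$ receives no non-zero map from $\Ql$, from its
quotient $\delta_0$, or from a successive extension of these. But $\E$ is
a quotient of such an extension. So $\E=0$, and its stalk at $1$ is the
group in Theorem~\ref{local}. \qed

\sssec{Remark.} The weight matters. In odd characteristic, twisting by the
function $z^2$ moves the compactly supported cohomology of $\Aone$ from
degree $2$ to degree $1$.

\section{Hecke functors} \label{hecke}

\ssec{The definition}

For dominant $\la$, let $Z^\la$ classify two points $(\F_G,\kappa)$ and
$(\F'_G,\kappa')$ of $\Mb_\infty$ with an isomorphism between them over
$X-\xl$, such that $\F'_G$ defines a point of $\Grb^\la$ when $\F_G$ is
trivialized on the discs at $\xl$. Let $\hl$ and $\hr$ be the projections
to the first and to the second point.

Each of $\kappa,\kappa'$ determines the other. So $\hl$ and $\hr$ are
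fibrations associated with $G(\Oh)$--torsors, with fibers $\Grb^\la$ and
$\Grb^{\la^*}$ respectively. Let $\widetilde\A_\la$ be the complex on
$Z^\la$ that is $\A_\la$ along the fibers of $\hl$, or equivalently
$\A_{\la^*}$ along the fibers of $\hr$. The Hecke functor of
\cite[Sect.~5.3]{FGV} is
$$\T\star\A_{\la^*}=\hl_!\bigl((\hr)^*\T\otimes\widetilde\A_\la\bigr).$$

\ssec{Restriction to the strata}

\sssec{\bf Proposition.} \label{stalks}
{\em Let $\la$ and $\eta$ be dominant, and let
$\C=\Psi^\eta_!\star\A_{\la^*}$. For any $\mu$ put $\nu=\eta-\mu$.}

\begin{enumerate}
\item[(1)] {\em $\C$ vanishes outside the union of the $\M_\mu$.}
\item[(2)] {\em $j_\mu^*\C$ is a local system with fiber
$H^\la_{\mu,\nu}$, placed in degree $-d_\mu$. In particular, it is
perverse.}
\item[(3)] {\em If $\mu$ is dominant, then
$j_\mu^*\C\simeq\Psi^\mu\otimes H^\la_{\mu,\nu}$.}
\end{enumerate}

\sssec{Proof.} A modification at $\xl$ does not change the defect
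elsewhere. By Sect.~\ref{defect}, this gives (1).

Fix a trivialization $\epsilon$ of $\F_T$ on the discs at $\xl$. It turns
$\sum_j\chi_{x_j}$ into a character $\chi$ of $N(\K)$ as in
Sect.~\ref{chi}. Let $U\to\M_\mu$ be a chart. Over $U$, choose a splitting
$\sigma$ on $X-\xl$. Choose also a trivialization $\varphi$ of the
$B$--bundle on the discs which lifts the trivialization $\epsilon\,t^\mu$
of $\F_T(-\mu\cdot\xl)$. On the punctured discs,
$$\varphi=\sigma(\epsilon)\cdot n_0\,t^\mu$$
for a map $n_0:U\to N(\K)$.

The choice of $\varphi$ identifies the pull-back of $\hl$ to $U$ with
$U\times\Grb^\la$. The bundle $\F'_G$ attached to a point $n\,t^{\nu'}$ of
$S^{\nu',\la}$ is trivialized on the discs by
$$\varphi\cdot n\,t^{\nu'}=\sigma(\epsilon)\cdot
n_0\,(t^\mu n\,t^{-\mu})\cdot t^{\mu+\nu'}.$$
So $(\F'_G,\kappa')$ lies in $\M_{\mu+\nu'}$. Thus the preimage of
$\M_\eta$ under $\hr$ is $U\times S^{\nu,\la}$, up to nilpotents. On it,
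by \eqref{cech},
$$\ev_\eta\circ\,\hr=\chi(n_0)+\chi^\nu_\mu.$$
Base change and the K\"unneth formula now give
$$\C|_U\simeq\chi(n_0)^*\J\otimes
R\Gamma_c\bigl(S^{\nu,\la},\A_\la\otimes(\chi^\nu_\mu)^*\J\bigr)[d_\eta]
\simeq\chi(n_0)^*\J\otimes H^\la_{\mu,\nu}\,[d_\mu].$$
The second step uses Theorem~\ref{local} and the equality
$d_\eta=d_\mu+\langle\nu,2\rhoc\rangle$. This proves (2).

If $\mu$ is dominant, then $\chi(n_0)=\ev_\mu$ by \eqref{cech}. A change
of $\varphi$ acts through $N(\Oh)$. This group preserves $\chi^\nu_\mu$
and is connected, so it acts trivially on $H^\la_{\mu,\nu}$. Hence the
isomorphisms over the various charts glue, which proves (3). \qed

\section{Proof of Theorem~\ref{main}} \label{proofs}

\ssec{Cleanness}

\sssec{} \label{top} Let $\C=\Psi^0_!\star\A_\la$. If $S^{-\mu,\la^*}$ is
non-empty, it contains $t^{-\mu}$, so $-\mu\geq w_0(\la^*)=-\la$. Hence
the projection $\hl$ of $Z^{\la^*}$ maps $(\hr)^{-1}(\M_0)$ into
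$\Mb_\la$, and $\C$ is supported there. By the dimension bound,
$S^{-\la,\la^*}$ is the single point $t^{-\la}$, which lies in
$\Gr^{\la^*}$. So Proposition~\ref{stalks}(3) shows that the restriction
of $\C$ to the open substack $\M_\la$ is $\Psi^\la$.

\sssec{} By Proposition~\ref{basic}, the complex
$(\hr)^*\Psi^0_!\otimes\widetilde\A_{\la^*}$ is locally of the form
$\Psib^0\boxtimes\A_\la$. It is therefore the intermediate extension of a
local system with finite monodromy. The map $\hl$ is proper. So by (D),
over each small enough chart of $\Mb_\la$, the sheaf $\Psib^\la$ is a
direct summand of $\C$.

By Proposition~\ref{stalks}, it follows that $\Psib^\la$ vanishes outside
the $\M_\mu$, and that each $j_\mu^*\Psib^\la$ is perverse. For
$\mu\neq\la$ this restriction lies in perverse degrees $\leq-1$, by the
definition of the intermediate extension. So it is zero, and
$\Psi^\la_!\to\Psib^\la$ is an isomorphism.

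The same holds for $\psi^{-1}$ in place of $\psi$. By Verdier duality,
$\Psib^\la\to\Psi^\la_*$ is an isomorphism too. This proves part (2).

\ssec{Semi-simplicity}

For dominant $\la$ and $\mu$, part (2) gives
$$\on{Ext}^1(\Psib^\la,\Psib^\mu)=\Hom(\Psi^\la_!,\Psi^\mu_*[1])
=\Hom(j_\mu^*\Psi^\la_!,\Psi^\mu[1]).$$
If $\la\neq\mu$, this vanishes because the strata are disjoint. If
$\la=\mu$, it equals $H^1(\M_\la,\Ql)$, which vanishes by
Lemma~\ref{acyclic}. This proves part (1). \qed

\ssec{Arbitrary conductor}

Theorem 2 of \cite{FGV} asserts that $\Psi^0$ remains clean when the maps
$\varpi_i$ are allowed to have zeros. As observed in
\cite[Sect.~4.2]{FGV}, this follows from Theorem~\ref{main}(2).

Indeed, suppose that every coweight of $\Tad$ lifts to $T$. Then the given
$T$--bundle has the form $\F_T(-\la\cdot\xl)$, with $\F_T$ as in this
paper and $\la$ dominant, and the sheaf in question is $\Psi^\la$. In
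general, the group $G_1=(G\times T)/Z(G)$ has this lifting property.
Passing to $G_1$ does not change $\Mb_0$, because the maps
$\kappa^{\lach}$ attached to the characters of $G_1/G$ reduce a
$G_1$--bundle to $G$.

\section{The Casselman--Shalika formula} \label{formula}

We take $m=1$; in general one replaces $G$ by $G^m$ in the local
arguments. This section follows \cite[Sects.~7.3 and 8]{FGV} in outline.
The step quoted there from \cite{BG} is proved here directly, by a
projection to a Levi subgroup of the kind used in \cite{BG}.

\ssec{Two cases of vanishing}

\sssec{\bf Lemma.} \label{vanish}
{\em Let $\la$ and $\mu+\nu$ be dominant. Then $H^\la_{\mu,\nu}=0$ if
either {\em (a)} $\mu$ is not dominant, or {\em (b)} $\mu=-\nu$ and
$\nu\neq w_0(\la)$.}

\sssec{Proof of (a).} Put $f=\chi^\nu_\mu|_{S^{\nu,\la}}$, and choose $i$
with $\langle\mu,\alch_i\rangle<0$. For a suitable $b\in\Oh$, the action
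of $e_i(ab)\in N(\Oh)$ adds $a$ to $f$. This action identifies
$S^{\nu,\la}$ with $\Aone\times f^{-1}(0)$, and $\A_\la\otimes f^*\J$ with
$\J\boxtimes\A_\la|_{f^{-1}(0)}$. The K\"unneth formula gives the claim.
\qed

\sssec{Proof of (b).} Here $f(t^\nu n)=\chi(n)$. We may assume that
$S^{\nu,\la}$ is non-empty. Then $\nu>w_0(\la)$, so
$d:=\langle\la+\nu,\rhoc\rangle>0$.

By the dimension bound, the orbits $\Gr^{\la'}$ with $\la'<\la$ contribute
only to degrees below $\langle\nu,2\rhoc\rangle$. So $H^\la_{-\nu,\nu}$ is
a quotient of $H^{2d}_c(S^\nu\cap\Gr^\la,f^*\J)$. Since $f$ has weight
one, the locus $f\neq0$ in $S^\nu\cap\Gr^\la$ is the product of $\Gm$ and
the fiber $f=1$. This locus contributes nothing in degree $2d$, because
$H^2_c(\Gm,\J)=0$. It remains to show that $f$ does not vanish identically
on a $d$--dimensional component $C$ of $S^{\nu,\la}$.

The variety $C$ is affine, being closed in the ind-affine scheme $S^\nu$,
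and its closure $\ol C$ is projective. So $\ol C-C$ has dimension $d-1$.
It lies in the union of the $S^{\nu',\la}$ with $\nu'<\nu$. By the
dimension bound, it meets $S^{\nu-\alpha_i}$ for some $i$.

Let $P$ be the minimal parabolic subgroup attached to $i$, and let $M$ be
its Levi factor. The union of the $S^{\nu+l\alpha_i}$, $l\in{\mathbb Z}$,
is locally closed in $\Gr$, and up to nilpotents it is a connected
component of $\Gr_P$. Its projection to $\Gr_M$ sends $t^{\nu'}n$ to
$t^{\nu'}e_i(u_i(n))$. Suppose that $u_i(n)\in\Oh$ for all $t^\nu n\in C$.
Then $C$ projects to the point $t^\nu$, and by continuity so does $\ol
C\cap S^{\nu-\alpha_i}$. This is impossible, as $t^\nu$ and
$t^{\nu-\alpha_i}$ lie in different semi-infinite orbits of $\Gr_M$.

So $u_i(n)$ has a pole for some point $t^\nu n$ of $C$. The connected
group $\Tad(\Oh)$ preserves $C$. It can multiply $u_i(n)$ by any unit
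while fixing the other coordinates $u_j(n)$, and a suitable unit changes
$\Res(u_i(n)\omega_i)$. Hence $f$ is not constant on $C$. \qed

\ssec{Proof of Theorem~\ref{cs}}

By Proposition~\ref{stalks} and Lemma~\ref{vanish}(b), the complex
$\Psi^0_!\star\A_\la$ vanishes outside $\M_\la$. By Sect.~\ref{top}, it is
therefore $\Psi^\la_!=\Psib^\la$. This proves (1).

In (2) we may assume that $\mu$ is dominant, by Lemma~\ref{vanish}(a). The
choices of the $\omega_i$ form a $\Tad(\Oh)$--torsor, so we may also
assume that $\chi$ is the character used in Sect.~\ref{hecke}. The Hecke
action is associative, by base change. The geometric Satake equivalence
\cite{MV} takes $\A_\la$ to $V^\la$ and convolution to the tensor product.
Together with (1), these facts give
$$\Psi^{\mu+\nu}_!\star\A_{\la^*}\simeq
\Psi^0_!\star(\A_{\mu+\nu}\star\A_{\la^*})\simeq
\bigoplus_\eta\Psi^\eta_!\otimes
\Hom_{\GL}(V^\la\otimes V^\eta,V^{\mu+\nu}).$$
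Restrict to $\M_\mu$. Only the term $\eta=\mu$ survives on the right, and
the left side becomes $\Psi^\mu\otimes H^\la_{\mu,\nu}$ by
Proposition~\ref{stalks}(3). \qed

\end{document}
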